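\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Con}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\comp}{^{\mathsf{c}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Bicompleteness of the congruence biframe]{Bicompleteness of the congruence biframe from its universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06D22, 06B10, 54E15, 54E55}
\keywords{congruence frame, strictly zero-dimensional biframe, well-monotone quasi-uniformity, bicompletion, Cauchy map}

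\begin{abstract}
 Manuell has characterised congruence biframes as the strictly zero-dimensional biframes whose well-monotone quasi-uniformity is bicomplete.
 We give a short proof of this theorem directly from the definition of bicompleteness. The right adjoint of a dense quasi-uniform surjection onto a congruence biframe
 preserves joins of closed congruences, and so the universal property of the congruence frame provides an inverse.
 The argument involves no compactification, no construction of a completion and no transfinite description of congruences.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In \cite{manuell2018} Manuell proposed that congruence biframes stand to strictly zero-dimensional biframes as sober spaces stand to $T_0$ spaces.
By a result of K\"unzi and Ferrario \cite{kunzi1991}, sobriety of a $T_0$ space amounts to bicompleteness of its well-monotone quasi-uniformity,
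and the main result of \cite{manuell2019} is the pointfree counterpart of this. It says that every congruence biframe $\Con L$ is bicomplete in the well-monotone
quasi-uniformity, and hence that the bicompletion of any strictly zero-dimensional biframe in this quasi-uniformity is its congruential coreflection.

The proof in \cite{manuell2019}, which is the only one I know of, has three main ingredients. The bicompletion of an arbitrary quasi-uniform biframe is built as a quotient of its Samuel
compactification (proposition~2.7 there). The Samuel compactification of $\Con L$ is identified with the biframe of lattice congruences on $L$ (proposition~3.1).
Finally, the frame congruence generated by a lattice congruence is described by means of transfinite sequences (lemma~3.2).

We will see that all three can be omitted. The frame $\Con L$ is obtained from $L$ by freely adjoining complements. So to split a dense quasi-uniform surjection
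$f\colon \cM \to \Con L$, we need only lift the embedding $\nabla\colon L \to \Con L$ to a frame homomorphism $h$ with complemented values.
\begin{center}
\begin{tikzpicture}[>=stealth, auto]
  \node (L) at (0,0) {$L$};
  \node (CL) at (3,0) {$\Con L$};
  \node (M) at (3,2) {$\cM_0$};
  \draw[->] (L) to node [swap] {$\nabla$} (CL);
  \draw[->] (M) to node {$f$} (CL);
  \draw[->, dashed] (L) to node {$h$} (M);
\end{tikzpicture}
\end{center}
We take $h = f_*\nabla$, where $f_*$ is the right adjoint of $f$. This preserves meets automatically. That it preserves joins and has complemented values both follow from one observation:
any family of closed congruences, together with the complement of its join, is refined by a uniform paircover.

The use of $f_*$ comes from the theory of Cauchy maps of Banaschewski and Pultr (see \cite{banaschewski1996,picado2012}), in which completeness is expressed by such maps being frame homomorphisms.
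Borlido and Suarez \cite[section~7]{borlido2022} have applied Cauchy maps to quasi-uniformities on frames of congruences in the totally bounded case.
The other device we use, passing from a well-ordered family to its chain of partial joins, is classical.

\section{Background}

We use the terminology of \cite{manuell2019}; general references are \cite{picado2012} for frames and \cite{frith1987} for quasi-uniform biframes.
Everything in this section is standard, but we recall the short proofs of the facts on which the argument turns. We assume the axiom of choice.

\subsection{Frames and biframes}

A frame homomorphism $f\colon M \to N$ has a right adjoint $f_*$, which preserves all meets. If $f$ is surjective, then $ff_* = \id$. We call $f$ \emph{dense} if it sends only $0$ to $0$, that is, if $f_*(0) = 0$.
We write $x^*$ for the pseudocomplement of $x$, or $x\comp$ when it is a complement, and put $x \prec y$ if $x^* \vee y = 1$. A frame is \emph{regular} if $y = \bigvee\{x \mid x \prec y\}$ for every $y$.
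The familiar fact that dense maps of regular frames are monic will be needed in the following form.

\begin{lemma}\label{lem:split}
 Let $f\colon M \to N$ and $g\colon N \to M$ be frame homomorphisms with $fg = \id$. If $M$ is regular and $f$ is dense, then $gf = \id$.
\end{lemma}
\begin{proof}
 Put $e = gf$, so that $fe = f$. For $x \prec y$, density gives $x \wedge e(x^*) = 0 = e(x) \wedge x^*$, whence $x \le e(y)$ and $e(x) \le y$. Taking joins over $x$ yields $e(y) = y$.
\end{proof}

A \emph{biframe} $\cL$ consists of a frame $\cL_0$, its \emph{total part}, and two subframes $\cL_1$ and $\cL_2$ whose union generates $\cL_0$.
A \emph{homomorphism} $f\colon \cM \to \cL$ is a frame homomorphism $\cM_0 \to \cL_0$, also written $f$, that restricts to maps $f_i\colon \cM_i \to \cL_i$ for $i = 1,2$.
It is \emph{dense} if it is dense on total parts. It is \emph{surjective} if $f_1$ and $f_2$ are onto, in which case it is also onto on total parts.

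\subsection{Congruences and strictly zero-dimensional biframes}

The congruences on a frame $L$ form a frame $\Con L$. The congruences $\nabla_a$ and $\Delta_a$ generated by $(0,a)$ and by $(a,1)$ are called \emph{closed} and \emph{open} respectively.
They are complementary, and $\nabla\colon L \to \Con L$ is an injective frame homomorphism. The congruence generated by $(a, a \vee b)$ is $\nabla_b \wedge \Delta_a$, and every congruence is a join of ones of this form.
The following universal property is due to Joyal and Tierney \cite{joyal1984}.

\begin{lemma}\label{lem:universal}
 If $h\colon L \to M$ is a frame homomorphism whose values are all complemented, then there is a unique frame homomorphism $\overline{h}\colon \Con L \to M$ with $\overline{h}\nabla = h$.
\end{lemma}
\begin{proof}
 For $m \in M$ consider the congruence $t(m) = \{(a,b) \mid h(a) \vee m = h(b) \vee m\}$. We have $\nabla_b \wedge \Delta_a \le t(m)$ if and only if $h(b) \wedge h(a)\comp \le m$.
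 Hence $t$ has a left adjoint $\overline{h}$, and $\overline{h}(\nabla_b \wedge \Delta_a) = h(b) \wedge h(a)\comp$. This map preserves joins, and it preserves finite meets because it does so on the
 elements $\nabla_b \wedge \Delta_a$. It is unique since homomorphisms preserve complements.
\end{proof}

A biframe $\cL$ is \emph{strictly zero-dimensional} if each $a \in \cL_1$ has a complement in $\cL_0$ and $\cL_2$ is the subframe generated by these complements.
The \emph{congruence biframe} of $L$, again denoted by $\Con L$, is the strictly zero-dimensional biframe with total part $\Con L$ and first part $\{\nabla_a \mid a \in L\}$.

If $\cL$ is strictly zero-dimensional, lemma~\ref{lem:universal} extends the inclusion $\cL_1 \hookrightarrow \cL_0$ to a biframe surjection $\chi\colon \Con\cL_1 \to \cL$ which is an isomorphism on first parts.
This is the \emph{congruential coreflection} of \cite[section~2]{manuell2018}. It is dense, since $\chi(\nabla_b \wedge \Delta_a) = b \wedge a\comp$ vanishes only when $b \le a$, and then $\nabla_b \wedge \Delta_a = 0$.

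\subsection{Quasi-uniform biframes}

A \emph{paircover} of a biframe $\cL$ is a downset $U \subseteq \cL_1 \times \cL_2$ for which the elements $u_1 \wedge u_2$ with $(u_1,u_2) \in U$ have join $1$.
It is \emph{strong} if each of its members lies below a member with $u_1 \wedge u_2 \ne 0$. For $\{i,j\} = \{1,2\}$ and $x \in \cL_i$, put
\[ \st_i(x,U) = \bigvee\{u_i \mid (u_1,u_2) \in U,\ x \wedge u_j \ne 0\}. \]
A \emph{quasi-uniformity} is a filter $\cU$ of paircovers that has a base of strong paircovers and satisfies two further conditions:
\begin{itemize}
 \item every $U \in \cU$ admits a $V \in \cU$ with $(\st_1(v_1,V), \st_2(v_2,V)) \in U$ for all $(v_1,v_2) \in V$,
 \item every $y \in \cL_i$ is the join of those $x \in \cL_i$ for which $\st_i(x,U) \le y$ for some $U \in \cU$.
\end{itemize}
If $\st_i(x,U) \le y$, then each $(u_1,u_2) \in U$ has $u_j \le x^*$ or $u_i \le y$, and so $x \prec y$ in $\cL_0$. As $\prec$ is compatible with finite meets, the total part of a quasi-uniform biframe is therefore regular.

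\subsection{Bicompletion}

A \emph{quasi-uniform surjection} $f\colon (\cM,\cV) \to (\cL,\cU)$ is a biframe surjection such that the paircovers $f[V] = {\downarrow}(f_1 \times f_2)(V)$ for $V \in \cV$ form a base for $\cU$.
Such a map is an isomorphism of quasi-uniform biframes as soon as it is injective on total parts.
We say $(\cL,\cU)$ is \emph{bicomplete} if the only dense quasi-uniform surjections onto it are isomorphisms.
A \emph{bicompletion} of $(\cL,\cU)$ is a dense quasi-uniform surjection onto it with bicomplete domain.

\subsection{The well-monotone quasi-uniformity}

For a strictly zero-dimensional biframe $\cL$ and a subset $A \subseteq \cL_1$, let
\begin{align*}
 C_A &= \{(x,y) \in \cL_1 \times \cL_2 \mid \text{for each $b \in A$, either $x \le b$ or $y \wedge b = 0$}\}, \\
 \widetilde{C}_A &= {\downarrow}\{(x,y) \in C_A \mid x \wedge y \ne 0\}.
\end{align*}
A \emph{well-ordered cover} of $\cL_1$ is a subset with join $1$ that is well-ordered by the order of $\cL_1$.
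Fletcher's construction applied to these covers gives the \emph{well-monotone quasi-uniformity} $\cW$ (see \cite{ferreira2004,manuell2019}).
It has a base consisting of the $\widetilde{C}_A$ with $A$ a finite union of well-ordered covers. (The unions serve only to account for finite intersections: $C_A \cap C_B = C_{A \cup B}$.)
In particular, $C_A \in \cW$ for every well-ordered cover $A$.

\section{Preliminary results}

We need one fact about $\cW$ for each direction of the characterisation. The first says that every join in the first part is witnessed by a uniform paircover.

\begin{lemma}\label{lem:joins}
 Let $\cL$ be strictly zero-dimensional, let $S \subseteq \cL_1$ and put $a = \bigvee S$. There is a $U \in \cW$ such that, for every $(x,y) \in U$, the meet $x \wedge y$ lies below an element of $S \cup \{a\comp\}$.
\end{lemma}
\begin{proof}
 Enumerate $S$ as $(s_\alpha)_{\alpha < \gamma}$ for an ordinal $\gamma$. The partial joins $b_\beta = \bigvee_{\alpha \le \beta} s_\alpha$ increase with $\beta$, so $A = \{b_\beta \mid \beta < \gamma\} \cup \{1\}$ is a well-ordered cover.
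 Take $U = C_A$ and let $(x,y) \in U$.

 If $y \wedge s_\alpha = 0$ for all $\alpha$, then $y \le a\comp$. Otherwise let $\beta$ be least with $y \wedge s_\beta \ne 0$. Then $y \wedge b_\beta \ne 0$, so that $x \le b_\beta$, and hence
 $x \wedge y \le \bigvee_{\alpha \le \beta} (s_\alpha \wedge y) = s_\beta \wedge y \le s_\beta$.
\end{proof}

The second is a special case of \cite[lemma~2.2]{manuell2019}, which we can read off from density.

\begin{lemma}\label{lem:chi}
 The congruential coreflection $\chi\colon \Con\cL_1 \to \cL$ is a quasi-uniform surjection for the well-monotone quasi-uniformities.
\end{lemma}
\begin{proof}
 Whether $(x,y)$ is one of the pairs generating $\widetilde{C}_A$ depends only on which of the elements $x \wedge y$, $x \wedge b\comp$ and $y \wedge b$ (for $b \in A$) are zero.
 Since $\chi$ is dense, this is unaffected by applying $\chi$. As $\chi$ is also surjective, we obtain $\chi[\widetilde{C}_A] = \widetilde{C}_{\chi(A)}$ for every subset $A$ of the first part.
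 The isomorphism $\chi_1$ matches up the well-ordered covers on the two sides, and so $\chi$ carries one base onto the other.
\end{proof}

\section{Main result}

We can now prove \cite[theorem~3.3]{manuell2019}.

\begin{theorem}\label{thm:main}
 For every frame $L$, the congruence biframe $\Con L$ is bicomplete in its well-monotone quasi-uniformity.
\end{theorem}
\begin{proof}
 Let $f\colon (\cM,\cV) \to (\Con L,\cW)$ be a dense quasi-uniform surjection and let $f_*$ be the right adjoint of its total part.
 Define $h\colon L \to \cM_0$ by $h(a) = f_*(\nabla_a)$. Then $h$ preserves finite meets and $fh = \nabla$.

 Let $S \subseteq L$ and $a = \bigvee S$. Apply lemma~\ref{lem:joins} to $\{\nabla_s \mid s \in S\}$ to obtain $U \in \cW$, and choose $V \in \cV$ with $f[V] \subseteq U$.
 For $(v_1,v_2) \in V$, the element $f(v_1 \wedge v_2)$ lies below $\Delta_a$ or below some $\nabla_s$ with $s \in S$. By adjointness, $v_1 \wedge v_2$ lies below $f_*(\Delta_a)$ or below $h(s)$.
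 Since $V$ is a paircover, this gives
 \begin{equation}\label{eq:cover}
  f_*(\Delta_a) \vee \bigvee_{s \in S} h(s) = 1.
 \end{equation}
 On the other hand, since $f$ is dense,
 \begin{equation}\label{eq:disjoint}
  f_*(\Delta_a) \wedge h(a) = f_*(\Delta_a \wedge \nabla_a) = f_*(0) = 0.
 \end{equation}
 Meeting \eqref{eq:cover} with $h(a)$, and using \eqref{eq:disjoint} and $h(s) \le h(a)$, we find $\bigvee_{s \in S} h(s) = h(a)$. Thus $h$ is a frame homomorphism.
 For $S = \{a\}$, the two equations say that $h(a)$ is complemented.

 By lemma~\ref{lem:universal}, $h$ extends to a frame homomorphism $\overline{h}\colon \Con L \to \cM_0$. We have $f\overline{h}\nabla = fh = \nabla$, and so $f\overline{h} = \id$ by the uniqueness in the same lemma.
 As $\cM_0$ is regular and $f$ is dense, lemma~\ref{lem:split} shows that $f$ is injective on total parts. It is therefore an isomorphism.
\end{proof}

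The description of the bicompletion in \cite[corollary~3.4]{manuell2019} and the characterisation of congruence biframes follow at once.

\begin{corollary}\label{cor:characterisation}
 Let $\cL$ be a strictly zero-dimensional biframe. With respect to the well-monotone quasi-uniformities, $\chi\colon \Con\cL_1 \to \cL$ is the bicompletion of $\cL$.
 Moreover, $\cL$ is bicomplete if and only if it is isomorphic to a congruence biframe.
\end{corollary}
\begin{proof}
 The dense map $\chi$ is a quasi-uniform surjection by lemma~\ref{lem:chi} and has bicomplete domain by theorem~\ref{thm:main}. If $\cL$ is bicomplete, then $\chi$ is an isomorphism by definition.
 The converse is theorem~\ref{thm:main}, since biframe isomorphisms preserve $\cW$.
\end{proof}

\begin{remark}
 Two applications are given in \cite{manuell2019}: the theorem of K\"unzi and Ferrario, and Plewe's theorem \cite{plewe2002} that congruence frames are ultraparacompact.
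 Their derivations there depend on the statements of theorem~\ref{thm:main} and corollary~\ref{cor:characterisation} and not on how these are proved, so they carry over unchanged.
\end{remark}

\end{document}
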